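\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\proof}{\noindent{\em Proof:\/}\hspace*{4mm}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Lat}{{\cal L}}
\newcommand{\Hil}{{\cal H}}
\newcommand{\two}{{\bf 2}}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\wid}{\mathop{\rm wd}\nolimits}

\begin{document}
\title{\bf The Quantum Character of \\ Non-Contextual Possibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The modal Kochen-Specker theorem of Domenech, Freytes and de Ronde forbids narrowing the possibilities of a quantum system, non-contextually, to one outcome per context. We determine all the ways in which they can be narrowed, for every von Neumann algebra and, more generally, every $AW^*$-algebra. The only assumption is that possibility distributes over compatible disjunctions. Apart from an explicit family of exceptions, the impossible propositions are then the projections of a right ideal. We deduce the exact number of outcomes that must remain possible in some context, and obtain Kochen-Specker refutations whose length does not depend on the dimension. For algebras without finite-dimensional representations, the sharpest assignments of possibility are precisely the supports of pure states.
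\end{abstract}

\section*{Introduction}

To describe a physical system is, at the least, to exclude some of the things that might happen to it. A classical state excludes all outcomes of each experiment but one. A quantum state excludes much less. Between the two one may imagine many intermediate descriptions, which assign neither values nor probabilities and only separate the possible from the impossible. Our purpose is to find all such descriptions that do not depend on the context.

The modal Kochen-Specker (MKS) theorem of Domenech, Freytes and de Ronde (2006, 2007) rules out the extreme case in which a single outcome is left in each context. We replace this prohibition by a classification, which is a Gleason theorem for possibility (Theorem \ref{class}). It implies that no bound on the number of possible outcomes can be imposed beyond the trivial one, except in dimension two (Theorem \ref{width}). It also implies that, for infinite-dimensional Hilbert spaces and for algebras of types II and III, whatever can be consistently excluded is already excluded by a quantum state (Theorem \ref{pure}).

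Section 1 reviews the earlier results. Section 2 introduces possibility assignments on an arbitrary orthomodular lattice, in algebraic and in topological terms. Section 3 contains the main argument, which computes the consequences of declaring finitely many propositions impossible. The classification is given in section 4, and the strengthened MKS theorems in section 5. We close with a discussion.

\section{Earlier Approaches to Possibility and Contextuality}

\subsection{The Modal Kochen-Specker Theorem}

Let $\Lat$ be an orthomodular lattice. A {\it context} is a Boolean subalgebra of $\Lat$, and a {\it global valuation} is a map $\Lat\to\two=\{0,1\}$ which is a homomorphism on every context. The Kochen-Specker (KS) theorem says that, for $3\le k<\infty$, no set of rays of ${\mathbb C}^k$ meets every orthonormal basis exactly once (Kochen and Specker, 1967). Hence Hilbert lattices of dimension at least three have no global valuations. For von Neumann algebras see Hamhalter (1993) and D\"oring (2005).

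Domenech {\it et al.} embed $\Lat$ in an orthomodular lattice in which each $p$ has a least central element $\Diamond p$ above it. The elements $\Diamond p$ generate a Boolean algebra $\Diamond\Lat$, the {\it possibility space}. A {\it compatible actualization} of a homomorphism $f:\Diamond\Lat\to\two$ is a global valuation of $\Lat$ that agrees with $f$ on $\Lat\cap\Diamond\Lat$. Their MKS theorem states that $\Lat$ has a global valuation exactly when every possibility space carries some $f$ with a compatible actualization (see also de Ronde {\it et al.}, 2014).

When $\Lat$ is complete it serves as its own extension, and $\Diamond\Lat$ is its center. In a Hilbert lattice every nonzero proposition is then possible. The theorem thus compares two extremes, excluding nothing and excluding all outcomes but one.

\subsection{Value Indefiniteness}

Pitowsky (1998) showed that certainty about one ray is incompatible with certainty about any ray that does not commute with it. Abbott, Calude and Svozil (2015) obtained this conclusion for partial valuations, which they read in modal terms:

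\begin{quotation}\small
``If an observable is value indefinite, this must surely imply that both outcomes are {\it possibilities}.'' Abbott {\it et al.} (2015)
\end{quotation}

\noindent Their geometric point is that, in three dimensions, excluding a plane and a ray outside it forces one to exclude everything. The corresponding fact about subspaces of finite measure goes back to Lugovaya and Sherstnev (1980; see also Dvure\v{c}enskij, 1993). For matrix algebras, the qualitative part of our classification can be deduced from it by adding one ray at a time. That induction gives no bound independent of the dimension. It does not reach projections of infinite rank, and it cannot start in an algebra without atoms.

Ramanathan (2024, 2026) has strengthened the KS theorem in another direction, excluding probabilities drawn from certain finite sets. These results assume a numerical additive probability, as do the theorem of Gleason (1957) and its extension to von Neumann algebras (see Bunce and Wright, 1992). We make no such assumption.

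\subsection{Ideals and Filters of Projections}

Ideals of projections appear in noncommutative measure theory (Sherstnev, 1978), where closure under certain non-orthogonal joins is made part of the definition (see Matvejchuk, 2003). De Silva and Barbosa (2014) impose the ideal conditions only on commutative subalgebras. They prove that the unitarily invariant, ultraweakly closed partial ideals of a von Neumann algebra come from two-sided ideals. They also observe that, without invariance, a partial ideal of $M_2({\mathbb C})$ need not come from a one-sided ideal.

Farah and Weaver identified the pure states with the maximal families of projections all of whose finite products have norm one (see Bice, 2013). This condition involves incompatible propositions. We shall derive it from conditions internal to each context.

\section{A General Notion of Non-Contextual Possibility}

\begin{definition}
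A {\rm possibility assignment} on an orthomodular lattice $\Lat$ is a map $\Pi:\Lat\to\two$ such that $\Pi(0)=0$, $\Pi(1)=1$ and $\Pi(p\vee q)=\Pi(p)\vee\Pi(q)$ whenever $p$ and $q$ are compatible.
\end{definition}

We call $p$ {\it possible} if $\Pi(p)=1$, {\it impossible} if $\Pi(p)=0$, and {\it necessary} if $p^\bot$ is impossible. An {\it orthoideal} is a nonempty decreasing subset of $\Lat$ closed under joins of orthogonal pairs. For compatible elements, $p\vee q$ is the orthogonal join of $p$ and $q\wedge p^\bot$. Hence $\Pi\mapsto N(\Pi)=\Pi^{-1}(0)$ identifies the assignments with the orthoideals that do not contain $1$.

Global valuations are possibility assignments, and so are the maps $f\circ\Diamond$. So is the {\it support} $\Pi_\varphi$ of a state $\varphi$, defined by $\Pi_\varphi(p)=1$ iff $\varphi(p)>0$. More generally, take any operator from $\Lat$ to a Boolean algebra which preserves $0$, $1$ and compatible joins. Its composites with the two-valued homomorphisms are possibility assignments, and they determine it. Our results are therefore not tied to one choice of modal operator.

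The {\it width} $\wid(\Pi)\in\{1,2,\dots,\infty\}$ is the supremum of the sizes of finite orthogonal families of possible propositions. The assignments of width one are exactly the global valuations.

Let $Z$ be the center of $\Lat$ and $f:Z\to\two$ a homomorphism. We say that $\Pi$ {\it lies over} $f$ if $\Pi|Z=f$. It suffices to study assignments of this kind:

\begin{lem}\label{local}
Every possibility assignment is the pointwise supremum of a nonempty family of assignments, each lying over a homomorphism $Z\to\two$.
\end{lem}

\proof Let $N=N(\Pi)$ and $p\notin N$. The set $\{z\in Z: z\wedge p\in N\}$ is a proper ideal of $Z$, so some homomorphism $f$ vanishes on it. Put
$$N_f=\{q\in\Lat: z\wedge q\in N\ \mbox{for some}\ z\in Z\ \mbox{with}\ f(z)=1\}.$$
Since central elements distribute over joins, $N_f$ is an orthoideal. It contains $N$ and omits $p$. It contains each $z$ with $f(z)=0$, and hence, being proper, no $z$ with $f(z)=1$. Its assignment lies over $f$, is below $\Pi$, and makes $p$ possible. \qed

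There is also a topological description. The fiber of the {\it spectral sheaf} at a context $W$ is the set of homomorphisms $W\to\two$, to which we give the Stone topology. A {\it multivalued section} chooses a nonempty closed subset $K_W$ of each fiber, so that restriction maps $K_W$ onto $K_{W'}$ whenever $W'\subseteq W$. Objects of this kind occur in the interval valuations of Hamilton, Isham and Butterfield (2000) and in the possibilistic models of Abramsky and Brandenburger (2011).

By Stone duality, $K_W$ amounts to a proper ideal $N_W$ of $W$, and the restriction condition says that $N_{W'}=N_W\cap W'$. Thus multivalued sections correspond to possibility assignments, through $N_W=N(\Pi)\cap W$. For finite $k$, we have $\wid(\Pi)\le k$ iff every $K_W$ has at most $k$ points.

\section{The Geometry of Impossible Propositions}

From now on $M$ is a nonzero $AW^*$-algebra, $\Lat$ is its complete orthomodular lattice of projections, and $\Diamond p$ is the central cover of $p$. The reader may take $M$ to be a von Neumann algebra.

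\subsection{The Algebraic Frame}

We write $p\sim q$ if $p=x^*x$ and $q=xx^*$ for some $x$, and $p\precsim q$ if $p$ is equivalent to a subprojection of $q$. A projection $p$ is {\it abelian} if $pMp$ is commutative. It is {\it properly nonabelian} if no nonzero $zp$ with $z\in Z$ is abelian. For a nonzero projection of $B(\Hil)$ this means rank at least two. In types II and III it holds for all projections. We use the following standard facts (Berberian, 1972).

\begin{enumerate}
\item[F1.] Each $x\in M$ has a least projection $l(x)$ with $l(x)x=x$, and $l(x)\sim l(x^*)$. Moreover, $x^*y=0$ iff $l(x)l(y)=0$. An element that annihilates a family of projections annihilates its supremum.

\item[F2.] Corners $pMp$ are $AW^*$-algebras. Each self-adjoint element lies in a commutative $AW^*$-subalgebra $C(\Omega)$ with $\Omega$ extremally disconnected, and so has spectral projections. Bounded continuous functions on dense open subsets of $\Omega$ extend to $\Omega$.

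\item[F3.] Equivalence is additive over arbitrary orthogonal families. For any $p,q$ there is $z\in Z$ with $zp\precsim zq$ and $(1-z)q\precsim(1-z)p$. If $\Diamond p\wedge\Diamond q\ne0$, then $p$ and $q$ have nonzero equivalent subprojections.

\item[F4.] A projection is abelian iff it contains no pair of nonzero orthogonal equivalent projections. A supremum of abelian projections with orthogonal central covers is abelian. If $p$ is abelian and $\Diamond p\le\Diamond q$, then $p\precsim q$.
\end{enumerate}

The first lemma is a variant of the usual halving argument.

\begin{lem}\label{half}
\begin{enumerate}
\item Let $(e_k)$ be orthogonal projections with supremum $e$. Then $e=a+b+c$, where $a,b,c$ are orthogonal projections commuting with every $e_k$, $a\sim b$, and $c$ is abelian.
\item If $p$ is properly nonabelian and $c\le p$ is abelian, then $c\precsim p-c$.
\end{enumerate}
\end{lem}

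\proof 1) Take a maximal family of pairs $a_j\sim b_j$ of nonzero projections, all mutually orthogonal, such that each of these projections lies below some $e_k$. The two members of a pair may lie below different $e_k$. Put $a=\bigvee a_j$, $b=\bigvee b_j$ and $c=e-a-b$. These commute with each $e_k$, and $a\sim b$. By maximality, F3 and F4, the projections $ce_k$ are abelian and have orthogonal central covers. Their supremum $c$ is therefore abelian.

2) For $z=1-\Diamond(p-c)$, the projection $zp=zc$ is abelian and hence zero. So $\Diamond c\le\Diamond(p-c)$, and F4 applies. \qed

\subsection{From Orthogonal Sums to Arbitrary Sums}

Fix an orthoideal $N$, and call $x\in M$ {\it null} if $l(x)\in N$. The definition of an orthoideal gives two rules:
\begin{enumerate}
\item[R1.] If $x$ is null, so is $xa$ for every $a\in M$.
\item[R2.] If $x$ and $x'$ are null and $x^*x'=0$, then $x+x'$ is null.
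\end{enumerate}
Our task is to remove the orthogonality condition in R2 for a sufficiently large class of elements. We start with an operator form of the descent along great circles used by Piron (1976).

\begin{lem}\label{descent}
Let $p\in N$, let $x$ be null, and put $w=px$, $y=(1-p)x$. Suppose that $x=xs$ for a projection $s$, and that $w^*w$ has an inverse $t$ in $sMs$. Then $w'+ytw^*w'$ is null for every $w'\in pM$.
\end{lem}

\proof By R1, both $xtw^*w'$ and $(p-wtw^*)w'\in pM$ are null. Since $x^*(p-wtw^*)=w^*-sw^*=0$, rule R2 applies. Their sum is $w'+ytw^*w'$. \qed

For the next two lemmas, let $r$ be a projection and let $u,v\in M$ satisfy
$$u^*u=v^*v=r,\qquad u^*v=0,\qquad p:=uu^*+vv^*\in N.$$
One may think of $u,v$ as an orthonormal basis of an impossible plane, with scalars in the noncommutative algebra $A=rMr$. Note that $p$ is properly nonabelian. Put
$$X=(1-p)Mr,\qquad D=\{y\in X: u+y\ \mbox{is null}\}.$$

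\begin{lem}\label{module}
$D$ is a right $A$-submodule of $X$. If $y\in X$ and $v+y$ is null, then $y\in D$.
\end{lem}

\proof Clearly $0\in D$. Inverses are taken in $A$.

{\it Step 1: contraction.} Let $y\in D$ and $g\in A$. Lemma \ref{descent} with $w'=u+vg$ shows that $u+vg+y$ is null. Applying the lemma to this element, with $w'=u$ and with $w'=v$, gives the null elements
$$u+y(r+g^*g)^{-1},\qquad v+y(r+g^*g)^{-1}g^*.$$
The first shows that $yh\in D$ for every invertible positive contraction $h\in A$. The second shows that $v+y\omega/2$ is null for every unitary $\omega\in A$. Exchanging $u$ and $v$, we see that $y'/2\in D$ whenever $y'\in X$ and $v+y'$ is null. In particular, $y\omega/4\in D$.

{\it Step 2: combination.} Let $y,y'\in X$, with $u+y$ and $v+y'$ null. Lemma \ref{descent}, applied to $v+y'$ with $w'=v-uy^*y'$, shows that $v-uy^*y'+y'$ is null. Moreover,
$$(u+y)^*(v-uy^*y'+y')=-y^*y'+y^*y'=0.$$
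By R1 and R2,
\begin{equation}\label{comb}
(u+y)g+v-uy^*y'+y'\quad\mbox{is null for every}\ g\in A.
\end{equation}

{\it Step 3: dilation.} Put $u_\theta=u\cos\theta+v\sin\theta$. By Lemma \ref{descent}, if $y\in X$ and $u_\theta+y$ is null, so is $u_{\theta'}+\cos(\theta-\theta')y$. Eight equal steps therefore change $\theta$ by $\pm\pi/4$ and multiply $y$ by
$$\gamma=\cos^8(\pi/32)\ge1-\pi^2/256>0.96.$$
Let $y\in D$. Then $v+y'$ is null for $y'=\gamma^2y$. Taking $g=r+y^*y'$ in (\ref{comb}), we find that $u+v+yk$ is null, where
$$k=(1+\gamma^2)r+\gamma^2y^*y.$$
So $u_{\pi/4}+yk/\sqrt2$ is null, and rotating back gives $\gamma yk/\sqrt2\in D$. Since $\gamma(1+\gamma^2)/\sqrt2>5/4$, the element $\frac54(\gamma k/\sqrt2)^{-1}$ is an invertible positive contraction. Step 1 now yields $\frac54y\in D$.

By iteration and Step 1, $D$ is closed under positive scalars. This proves the last assertion of the lemma. By polar decomposition, $D$ is also closed under right multiplication by every invertible element of $A$.

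{\it Step 4: addition.} Let $y,y'\in D$. To show that $y+y'\in D$ we may divide both by $2+\|y\|+\|y'\|$, so that $\|y^*y'\|\le1/4$. Then $k=r-y^*y'$ is invertible. Since $2y'\in D$, Step 1 shows that $v+y'$ is null. Taking $g=r$ in (\ref{comb}), we find that $uk+v+y+y'$ is null. Lemma \ref{descent} with $w'=u$ gives
$$(y+y')(r+k^*k)^{-1}k^*\in D.$$
The factor on the right is invertible, so $y+y'\in D$. Finally, each $g\in A$ is the sum of the invertible elements $g+\kappa r$ and $-\kappa r$, where $\kappa=1+\|g\|$. Hence $DA\subseteq D$. \qed

The module $D$ was defined through null elements in a special position. It turns out to contain the component outside $p$ of every null element of $Mr$.

\begin{lem}\label{absorb}
If $x\in Mr$ is null, then $(1-p)x\in D$.
\end{lem}

\proof Write $w=px$ and $y=(1-p)x$. Suppose first that
\begin{equation}\label{room}
x=xs\quad\mbox{for a projection}\ s\le r\ \mbox{with}\ s\precsim p-l(px).
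\end{equation}
Choose $w_0$ with $w_0^*w_0=s$ and $w_0w_0^*\le p-l(w)$. Then $w_0$ is null and $x^*w_0=w^*w_0=0$, so $x+w_0$ is null. For $w_1=w+w_0$, the element $w_1^*w_1=w^*w+s$ has an inverse $t$ in $sMs$, with $\|t\|\le1$. By Lemma \ref{descent}, the elements $u+ytw_1^*u$ and $v+ytw_1^*v$ are null. By Lemma \ref{module},
$$y=ytw_1^*w_1=(ytw_1^*u)(u^*w_1)+(ytw_1^*v)(v^*w_1)\in D.$$

In general we cut $x$ into four pieces that satisfy (\ref{room}). By Lemma \ref{module}, we may replace $x$ by $xg$ for any invertible $g\in A$. First divide $x$ by $1+\|x\|$. Let $e_k$, for $k\ge1$, be the spectral projection of $|w|$ for $(2^{-k},2^{1-k}]$, and let $e=\bigvee e_k=l(w^*)$. By F2 there is $g\in A$, commuting with $|w|$ and all $e_k$, such that $r\le g\le2r$ and $|w|ge_k=2^{1-k}e_k$. After replacing $x$ by $xg$, we have
$$w^*w\,e_k=4^{1-k}e_k,\qquad w(1-e)=0.$$

Write $e=a+b+c$ as in Lemma \ref{half}. The commutator of $w^*w$ with any of $a,b,c$ annihilates $1-e$ and every $e_k$, so it vanishes. Consequently $l(wa)$, $l(wb)$ and $l(wc)$ are orthogonal subprojections of $p$. By F1 they are equivalent to $a$, $b$ and $c$ respectively. Thus
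$$a\sim l(wb)\le p-l(wa),\qquad b\sim l(wa)\le p-l(wb),$$
and $c\sim l(wc)\precsim p-l(wc)$ by Lemma \ref{half}(2). Also $r-e\precsim p$, while $w(r-e)=0$. So (\ref{room}) holds for each of the null elements $xa$, $xb$, $xc$ and $x(r-e)$. Their sum is $x$, and $D$ is closed under addition. \qed

\subsection{The Consequences of Finitely Many Exclusions}

A {\it derivation} from $p_1,\dots,p_n$ is a finite sequence of projections, each of which is some $p_i$, lies below an earlier term, or is the sum of two orthogonal earlier terms. Each inference takes place within a single context. The derivable projections form the least orthoideal that contains the $p_i$.

\begin{theo}\label{main}
Let $p_1,\dots,p_n$ be properly nonabelian projections. A projection $e$ is derivable from them iff $e=\sum_ip_ia_i$ for some $a_i\in M$. If $\|a_i\|\le C$ for all $i$, with $C\ge1$, then $e$ has a derivation of length at most $Kn^2\log(2nC)$, where $K$ is an absolute constant.
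\end{theo}

\proof The projections of the right ideal $\sum p_iM$ form an orthoideal, which gives one implication. For the other, let $N$ be the orthoideal of derivable projections and let $e=\sum p_ia_i$, with $\|a_i\|\le C$.

{\it Step 1: cutting $e$.} The projection $e$ is the product of the row $(ep_i)$ and the column $(a_i)$. Hence $e=ee^*\le nC^2\sum ep_ie$. Put $\delta=1/(2n^2C^2)$ and $d_0=e$. Recursively, let $e_i$ be the spectral projection of $d_{i-1}p_id_{i-1}$ for $(\delta,\infty)$, and let $d_i=d_{i-1}-e_i$. Then
$$e_ip_ie_i\ge\delta e_i,\qquad d_ip_id_i\le\delta d_i.$$
It follows that $d_n\le nC^2\sum d_np_id_n\le d_n/2$. So $d_n=0$ and $e=\sum e_i$.

Fix $j$, put $q=p_j$, and write $e_j=a+b+c$ by Lemma \ref{half}(1). It is enough to show that each nonzero $r\in\{a,b,c\}$ belongs to $N$.

{\it Step 2: an impossible plane.} Since $rqr\ge\delta r$, we may form $k=(rqr)^{-1/2}$ in $rMr$. Put $u=qk$, so that $u^*u=r$ and $uu^*\le q$. We claim that $r\precsim q-uu^*$.

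For $r=c$ this is Lemma \ref{half}(2), because $uu^*\sim c$ is abelian. For $r=a$, let $b'=b-ku^*b\in e_jM$ and $x=qb'=(q-uu^*)b$. Since $ku^*b\in aM$ and $ab=0$,
$$x^*x=b'^*qb'\ge\delta\,b'^*b'\ge\delta b.$$
So $l(x^*)=b$, and $a\sim b\sim l(x)\le q-uu^*$. The case $r=b$ is symmetric.

We may therefore choose $v$ with $v^*v=r$ and $vv^*\le q-uu^*$. Then $p=uu^*+vv^*\le q$ belongs to $N$, and the two preceding lemmas apply.

{\it Step 3: conclusion.} We have $k=ek=\sum_ip_ia_ik$, and each summand is a null element of $Mr$. By Lemmas \ref{absorb} and \ref{module}, $(1-p)k\in D$. Also $pk=pqk=u$. Hence $k=u+(1-p)k$ is null, that is, $r=l(k)\in N$.

{\it Step 4: length.} Each use of R1, R2 or Lemma \ref{descent} adds a bounded number of terms to a derivation. So do Steps 1 and 2 of Lemma \ref{module}, and each passage from $y$ to $\frac54y$. Multiplying an element of $D$ by an invertible $g$ therefore takes $O(\log(2+\|g\|))$ terms. By Step 4 of that lemma, any module operation on elements of norm at most $B$ takes $O(\log(2+B))$ terms.

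The proof of Lemma \ref{absorb} uses a bounded number of these operations. All concern elements of bounded norm, except the one that undoes the division by $1+\|x\|$. It thus takes $O(\log(2+\|x\|))$ terms. In the present proof there are at most $3n$ projections $r$. Each requires $n$ uses of Lemma \ref{absorb} and $n-1$ additions, on elements of norm at most $nC\delta^{-1/2}\le2n^2C^2$. Adding up the projections $r$ takes fewer than $3n$ further terms. The bound follows. \qed

A derivation of $1$ is a finite KS-type refutation of the claim that $p_1,\dots,p_n$ are all impossible.

\begin{coro}\label{refute}
Let $p_1,\dots,p_n$ be properly nonabelian, and let $\varepsilon$ be the least point of the spectrum of $\sum p_i$. Then $1$ is derivable iff $\varepsilon>0$. In that case the length $m$ of a shortest derivation satisfies
$$\log_2(1/\varepsilon)\le m\le Kn^2\log\big(2n\max\{1,1/\varepsilon\}\big).$$
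\end{coro}

\proof By induction, the $j$-th term of any derivation is at most $2^j\sum p_i$. A derivation of $1$ of length $m$ thus forces $\varepsilon\ge2^{-m}$. If $\varepsilon>0$, apply Theorem \ref{main} with $a_i=(\sum_jp_j)^{-1}$. \qed

For fixed $n$ and small $\varepsilon$, the shortest refutation therefore has length of order $\log(1/\varepsilon)$, whatever the algebra and the projections may be.

\section{A General Characterization of Possibility Assignments}

We call $\Pi$ {\it linear} if $N(\Pi)=J\cap\Lat$ for a right ideal $J$ of $M$, not necessarily closed. Every proper right ideal defines an assignment in this way. The support of a state $\varphi$ is linear, with ideal $R_\varphi=\{x:\varphi(xx^*)=0\}$.

Fix a homomorphism $f$ from the possibility space $Z=\Diamond\Lat$ to $\two$, and call $z\in Z$ {\it large} if $f(z)=1$. The {\it rank} $\rk(p)$ of $p$ at $f$ is the supremum of the sizes of finite orthogonal families of subprojections of $p$ with large central covers. The {\it dimension} at $f$ is
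$$d(f)=\rk(1)=\wid(f\circ\Diamond).$$
For $B(\Hil)$ these are the usual rank and dimension, with all infinite values identified.

We write $[p]=[q]$ if $zp=zq$ for some large $z$. The classes $[p]$ and $[q]$ are {\it orthogonal} if $zpq=0$ for some large $z$. Rank depends only on the class, and $\rk(p)=0$ iff $[p]=[0]$. An assignment over $f$ is constant on each class, since $1-z$ is impossible whenever $z$ is large.

\begin{lem}\label{rank}
\begin{enumerate}
\item If $\rk(p)\le1$, then $zp$ is abelian for some large $z$. If $\rk(p)\ge2$, there is a large $z$ such that $zp$ is properly nonabelian and $\Diamond(zp)=z$.
\item For every finite $k\le d(f)$ there are $k$ orthogonal equivalent projections with large central cover.
\item If $1\in\sum_{i=1}^np_iM$ and $\rk(p_i)\le1$ for all $i$, then $d(f)\le n$ and $M$ has an irreducible representation of dimension at most $n$.
\end{enumerate}
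\end{lem}

\proof 1) Let $z_0$ be the largest central projection with $z_0p$ abelian, and let $z_1=1-z_0$. Then $z_1p$ is properly nonabelian with central cover $z_1$. Exactly one of $z_0,z_1$ is large. If it is $z_0$, then $\rk(p)\le1$, because orthogonal subprojections of $z_0p$ have orthogonal central covers. If it is $z_1$, write $z_1p=a+b+c$ by Lemma \ref{half}. Since $c\precsim a+b$, we have $\Diamond a=\Diamond b=z_1$, and so $\rk(p)\ge2$.

2) Take orthogonal $q_1,\dots,q_k$ with large central covers. By F3, the relation ``$zq\precsim zq'$ for some large $z$'' is a total preorder. After reordering, there is thus a large $z$ with $zq_1\precsim zq_j$ for all $j$. Choose a copy of $zq_1$ below each $q_j$.

3) Choose a large $z$ with every $zp_i$ abelian. In an irreducible representation of $zM$, the commutative algebra $zp_iMp_i$ acts irreducibly on the range of $zp_i$, so this range has dimension at most one. These ranges span the whole space. Hence all irreducible representations of $zM\ne0$ have dimension at most $n$. It follows that $zM$ cannot contain $n+1$ nonzero orthogonal equivalent projections, and 2) gives $d(f)\le n$. \qed

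Let $S$ be any set of pairwise non-orthogonal classes of rank one, with $[1]\notin S$. Put
$$N_S=\{p\in\Lat:[p]=[0]\ \mbox{or}\ [p]\in S\}.$$
If $q\le p$ and $\rk(p)=1$, then $q$ or $p-q$ has rank zero, so $N_S$ is decreasing. Of two orthogonal members of $N_S$, one has class $[0]$, so $N_S$ contains their sum. Thus $N_S$ defines an assignment over $f$. We call such assignments {\it thin}.

\begin{theo}\label{class}
Every possibility assignment over $f$ is linear or thin. It is linear whenever some impossible proposition has rank at least two.
\end{theo}

\proof Let $N=N(\Pi)$. Suppose that all members of $N$ have rank at most one. Two of their nonzero classes cannot be orthogonal, for otherwise $N$ would contain an orthogonal sum of rank at least two. So $\Pi$ is thin.

Otherwise Lemma \ref{rank}(1) gives a properly nonabelian $s\in N$ with $z=\Diamond s$ large. Let $e=\sum p_ia_i$ be a projection, with $p_i\in N$. We must show that $e\in N$. The projection $s-l(sp_i)$ is orthogonal to $p_i$, so
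$$q_i=zp_i+\big(s-l(sp_i)\big)\in N.$$
Since $l(sp_i)\sim l(p_is)\le zp_i$, we have $s\precsim q_i\le\Diamond s$. Hence $q_i$ is properly nonabelian. Now $ze=\sum q_i(zp_ia_i)$, and Theorem \ref{main} gives $ze\in N$. As $z$ is large, $e\in N$. \qed

Together with Lemma \ref{local}, this describes all possibility assignments on $\Lat$. We record the cases of most physical interest.

\begin{coro}
\begin{enumerate}
\item If $M$ has no summand of type I, every possibility assignment is linear.
\item If $M=B(\Hil)$, an assignment is linear or its nonzero impossible propositions are pairwise non-orthogonal rays.
\item If $\Pi$ is linear and $N(\Pi)$ is closed under arbitrary orthogonal joins, then $N(\Pi)=\{p:p\le e\}$ for some projection $e$.
\end{enumerate}
\end{coro}

\proof In 1) all projections are properly nonabelian, so Theorem \ref{main} applies directly. In 2) the center is $\two$, and Theorem \ref{class} applies.

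For 3), let $p,q\in N(\Pi)$. The spectral projections of $(p+q)/2$ for the intervals $(2^{-k},2^{1-k}]$ lie in $(p+q)M$, and their supremum is $p\vee q$. So $p\vee q\in N(\Pi)$. Let $e$ be the supremum of a maximal orthogonal family in $N(\Pi)$. For $p\in N(\Pi)$, the projection $(e\vee p)-e$ is impossible and orthogonal to $e$, so it is zero. \qed

The thin case cannot be omitted. In ${\mathbb C}^d$, with $2\le d<\infty$, the rays within $30^\circ$ of a fixed ray are pairwise non-orthogonal and span the space. They can all be declared impossible, although no state gives all of them probability zero. In particular, a possibility assignment need not be the support of a probability measure, so one cannot obtain Theorem \ref{class} by simply applying Gleason's theorem to such a measure.

\section{The Contextual Character of Quantum Possibility}

An assignment over $f$ lies below $f\circ\Diamond$, so its width is at most $d(f)$. The compatible actualizations of $f$ are the assignments over $f$ of width one, and these are the ones with which the MKS theorem is concerned. We can now determine all the widths that occur.

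\begin{theo}\label{width}
Let $f:\Diamond\Lat\to\two$ be a Boolean homomorphism. If $d(f)\ne2$, every possibility assignment over $f$ has width exactly $d(f)$. If $d(f)=2$, both widths $1$ and $2$ occur. In particular, $f$ has a compatible actualization iff $d(f)\le2$.
\end{theo}

\proof Let $\Pi$ be linear, with ideal $J$, and suppose that $m=\wid(\Pi)<d(f)$. Choose $m$ orthogonal possible propositions, and enlarge one of them so that their sum is $1$. By Lemma \ref{rank}(3), one of them, say $p$, has rank at least two. For a suitable large $z$, the projection $zp$ is possible and properly nonabelian.

Write $zp=a+b+c$ by Lemma \ref{half}. Some $q\in\{a,b,c\}$ is possible, and in each case $q\sim q'$ for some $q'\le zp-q$. This equivalence generates a copy of $M_2({\mathbb C})$ whose unit $q+q'$ is possible. At most one ray of this copy is impossible, since two distinct ones would put $q+q'$ in $J$. So $p$ contains two orthogonal possible propositions, and $\wid(\Pi)>m$. This is a contradiction.

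Let $\Pi$ be thin, and let $3\le k\le d(f)$ with $k$ finite. Lemma \ref{rank}(2) gives a copy of $M_k({\mathbb C})$ in $M$ whose rays have large central cover. Two orthogonal rays of this copy cannot both be impossible. If every orthonormal basis contained an impossible ray, it would contain exactly one, contrary to the KS theorem. Hence some basis consists of possible rays, and $\wid(\Pi)\ge k$.

By Theorem \ref{class}, this settles the case $d(f)\ge3$. The case $d(f)=1$ is trivial. If $d(f)=2$, all classes other than $[0]$ and $[1]$ have rank one, and two of them are orthogonal only when they are complementary. Let $S$ contain one class from each complementary pair of rank one. The corresponding thin assignment has width $1$, while $f\circ\Diamond$ has width $2$. \qed

For von Neumann algebras, the last sentence of the theorem is essentially the known form of the KS theorem (Hamhalter, 1993; D\"oring, 2005). The rest says that, outside dimension two, no non-contextual exclusion lowers the maximal number of open alternatives at all. Its topological version is the following.

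\begin{theo}\label{sheaf}
Let $k\ge1$ be finite. The spectral sheaf of $\Lat$ has a multivalued section with at most $k$ values in each context iff $d(f)\le\max\{k,2\}$ for some homomorphism $f:\Diamond\Lat\to\two$.
\end{theo}

\proof Such a section is an assignment of width at most $k$. By Lemma \ref{local}, there is an assignment below it that lies over some $f$, and its width is also at most $k$. Both implications now follow from Theorem \ref{width}. \qed

Since possibility cannot be narrowed to actuality, it is natural to ask where the process of exclusion ends. An assignment is {\it minimal} if no other assignment lies below it, that is, if no further proposition can consistently be declared impossible.

\begin{theo}\label{pure}
Suppose that $M$ has no finite-dimensional irreducible representation. This holds for $B(\Hil)$ with $\Hil$ infinite-dimensional, and for all algebras of types II and III. Then:
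\begin{enumerate}
\item For every possibility assignment there is a pure state that gives probability one to all its necessary propositions.
\item The map $\varphi\mapsto\Pi_\varphi$ is a bijection from the pure states of $M$ onto the minimal possibility assignments.
\item A pure state $\varphi$ is the only state that vanishes on $N(\Pi_\varphi)$.
\end{enumerate}
\end{theo}

\proof We use two facts about unital $C^*$-algebras (Kadison and Ringrose, 1986, section 10.2). The map $\varphi\mapsto R_\varphi$ is a bijection from the pure states onto the maximal right ideals, and $\ker\varphi=R_\varphi+R_\varphi^*$ for pure $\varphi$.

1) By Lemma \ref{local}, we may assume that $\Pi$ lies over some $f$. The right ideal generated by $N(\Pi)$ is proper. This is immediate if $\Pi$ is linear, and follows from Lemma \ref{rank}(3) if $\Pi$ is thin. By Theorem \ref{class} there is no other case. The ideal is therefore contained in $R_\varphi$ for some pure $\varphi$, which means that $\Pi_\varphi\le\Pi$.

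3) Let $\psi$ be a state that vanishes on $N(\Pi_\varphi)$, and let $x\in R_\varphi$. For $t>0$, the spectral projection $e_t$ of $xx^*$ for $(t,\infty)$ satisfies
$$te_t\le xx^*\le t1+\|x\|^2e_t.$$
So $\varphi(e_t)=0$, hence $\psi(e_t)=0$, and hence $\psi(xx^*)\le t$. Thus $R_\varphi\subseteq R_\psi$. By the Cauchy-Schwarz inequality, $\psi$ vanishes on $R_\varphi+R_\varphi^*=\ker\varphi$, and so $\psi=\varphi$.

2) By 1), every minimal assignment is the support of a pure state. By 3), the map is injective. If $\varphi$ is pure and $\Pi\le\Pi_\varphi$, then 1) gives a pure $\psi$ with $\Pi_\psi\le\Pi\le\Pi_\varphi$. By 3), $\psi=\varphi$, so $\Pi=\Pi_\varphi$. \qed

\section*{Discussion}

The MKS theorem holds for every orthomodular lattice, and reduces one question about possibility to the existence of a global valuation. Our results use the geometry of operator algebras, and for these they give all the non-contextual ways of separating the possible from the impossible. Some structure of this kind is needed: a horizontal sum of Boolean algebras has global valuations however large its contexts are.

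Theorem \ref{pure} bears on the Copenhagen variant of the modal interpretation. Van Fraassen (1991, p. 281) requires that the true value-attributions be able to have Born probability one jointly, and that they be maximal in this respect. Under the hypothesis of the theorem, the first requirement follows from logic within each context. It is enough that the true propositions be closed under implication and compatible conjunction, and do not include $0$. Maximality then singles out a pure state, and with it all the probabilities. By the formula for pure states recalled in Bice (2013), these are
$$\varphi(p)=\inf\{\|pq\|^2: q\ \mbox{is necessary}\}.$$
Thus the numerical Born probabilities are recovered from two-valued modal data. States are understood here in the algebraic sense, and need not be normal.

Two questions remain open. We do not know the best dependence on $n$ in Corollary \ref{refute}. Nor do we know whether Theorem \ref{pure} has an analogue for the partial ideals of $C^*$-algebras with few projections.

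\section*{References}

\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Abbott, A. A., Calude, C. S. and Svozil, K. (2015). A variant of the Kochen-Specker theorem localising value indefiniteness. {\it J. Math. Phys.} 56, 102201. arXiv:1503.01985.

Abramsky, S. and Brandenburger, A. (2011). The sheaf-theoretic structure of non-locality and contextuality. {\it New J. Phys.} 13, 113036.

Berberian, S. K. (1972). {\it Baer $*$-Rings}. Springer.

Bice, T. (2013). Filters in $C^*$-algebras. {\it Canad. J. Math.} 65, 485--509. arXiv:1109.6077.

Bunce, L. J. and Wright, J. D. M. (1992). The Mackey-Gleason problem. {\it Bull. Amer. Math. Soc.} 26, 288--293.

de Ronde, C., Freytes, H. and Domenech, G. (2014). Interpreting the modal Kochen-Specker theorem: possibility and many worlds in quantum mechanics. arXiv:1404.5881.

de Silva, N. and Barbosa, R. S. (2014). Partial and total ideals of von Neumann algebras. arXiv:1408.1172.

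Domenech, G., Freytes, H. and de Ronde, C. (2006). Scopes and limits of modality in quantum mechanics. {\it Annalen der Physik} 15, 853--860.

Domenech, G., Freytes, H. and de Ronde, C. (2007). The contextual character of modal interpretations of quantum mechanics. arXiv:0705.1660.

D\"oring, A. (2005). Kochen-Specker theorem for von Neumann algebras. {\it Int. J. Theor. Phys.} 44, 139--160.

Dvure\v{c}enskij, A. (1993). {\it Gleason's Theorem and Its Applications}. Kluwer.

Gleason, A. M. (1957). Measures on the closed subspaces of a Hilbert space. {\it J. Math. Mech.} 6, 885--893.

Hamhalter, J. (1993). Pure Jauch-Piron states on von Neumann algebras. {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 58, 173--187.

Hamilton, J., Isham, C. J. and Butterfield, J. (2000). A topos perspective on the Kochen-Specker theorem: III. {\it Int. J. Theor. Phys.} 39, 1413--1436.

Kadison, R. V. and Ringrose, J. R. (1986). {\it Fundamentals of the Theory of Operator Algebras}, Vol. II. Academic Press.

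Kochen, S. and Specker, E. P. (1967). The problem of hidden variables in quantum mechanics. {\it J. Math. Mech.} 17, 59--87.

Lugovaya, G. D. and Sherstnev, A. N. (1980). The Gleason theorem for unbounded measures. {\it Soviet Math. (Iz. VUZ)} 24(12), 35--38.

Matvejchuk, M. (2003). Closed and $\sigma$-finite measures on the orthogonal projections. arXiv:math/0301028.

Piron, C. (1976). {\it Foundations of Quantum Physics}. Benjamin.

Pitowsky, I. (1998). Infinite and finite Gleason's theorems and the logic of indeterminacy. {\it J. Math. Phys.} 39, 218--228.

Ramanathan, R. (2024). Generalised Kochen-Specker theorem for finite non-deterministic outcome assignments. arXiv:2402.09186.

Ramanathan, R. (2026). Strong $O$-valued contextuality: ruling out discrete nondeterministic alternatives to quantum theory. arXiv:2607.14931.

Sherstnev, A. N. (1978). Measures on the ideals of the orthoprojectors of a von Neumann algebra. {\it Soviet Math. (Iz. VUZ)} 22(10), 87--88.

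van Fraassen, B. C. (1991). {\it Quantum Mechanics: An Empiricist View}. Clarendon Press.

\endgroup

\end{document}
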